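\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\Q}{\mathcal Q}
\newcommand{\ep}{\varepsilon}

\begin{document}
\title{The Classical Ionization Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that among any $N$ points in $\R^3\setminus\{0\}$ there is one, $x_j$,
where the Coulomb potential of the others exceeds $(N-2\sqrt N)/|x_j|$. The
order $\sqrt N$ is optimal, but for points in $\R^2$ it can be replaced by a
constant. This answers two questions of Nam about an inequality of Lieb, Sigal,
Simon and Thirring. We also treat several nuclei, and we bound the excess charge
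of quantum atoms with an arbitrary repulsive core.
\end{abstract}
\maketitle

\section{Introduction}

Many bounds on the number of electrons that a nucleus can bind rest on an
inequality for point charges. Let $x_1,\dots,x_N$ be distinct points of
$\R^d\setminus\{0\}$, $d\le3$, and put
\begin{equation*}
r_{ij}=|x_i-x_j|,\qquad Y_j=|x_j|\sum_{i\ne j}\frac1{r_{ij}}.
\end{equation*}
If a nucleus of charge $Z$ sits at the origin, removing the $j$-th electron
lowers the Coulomb energy exactly when $Y_j>Z$. The largest excess charge
$N-Z$ of a classical atom is therefore measured by
\begin{equation*}
\Q(d,N)=N-\inf_{x_1,\dots,x_N}\ \max_j Y_j .
\end{equation*}
The triangle inequality gives $\Q(3,N)\le (N+1)/2$, a fact used by Sigal
\cite{Si}. The proof of asymptotic neutrality of atoms by Lieb, Sigal, Simon and
Thirring \cite{LSST} is based on the stronger statement
\begin{equation}\label{lsst}
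\Q(3,N)=o(N).
\end{equation}
They obtain it by compactness, without a rate. Explicit estimates come from
averaging $Y_j$ against a power of $|x_j|$, as in the papers of Lieb \cite{L},
Nam \cite{N1}, and Hundertmark, Pattakos and Schulz \cite{HPS}. These estimates
are linear in $N$, the best one being $\Q(3,N)\le(0.106+o(1))N$.

Nam \cite[Section 4, Problem 1]{N2} asked whether $\Q(3,N)$ is bounded and
called this the classical version of the ionization problem. He noted that
$\Q(1,N)\le1$ and left the higher dimensions open. In \cite{N3} he asked whether
\eqref{lsst} can at least be improved to $O(N^\alpha)$ for some $\alpha<1$. The
quantum ionization conjecture is the subject of the recent preprint \cite{O},
which gives a uniform bound on the excess charge of fermionic atoms. That bound
depends on the Pauli principle and does not apply to classical points.

Our first result settles both questions. We prove that
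\begin{equation*}
\tfrac14\sqrt N\le\Q(3,N)\le2\sqrt N,\qquad \sup_N\Q(2,N)<\infty .
\end{equation*}
The second extends the upper bound to $K$ nuclei, where the excess charge is
less than $2\sqrt{KN}$. The third is an explicit sublinear bound on the excess
charge of a quantum atom in an arbitrary non-negative external potential.

The main tool in three dimensions is a sharp bound on the product of two
harmonic functions living on disjoint sets, Lemma \ref{two}. It shows that the
potential cannot fall steeply near an electron which is poorly shielded from
infinity.

\section{Main results}

\subsection{Point charges in three dimensions}

\begin{theorem}\label{space}
For all $N\ge2$,
\begin{equation}\label{main}
1+\tfrac14\sqrt{N-1}\le\Q(3,N)\le2\sqrt N .
\end{equation}
More precisely, every configuration contains a point $x_j$ with
\begin{equation}\label{point}
\sum_{i\ne j}\frac1{|x_i-x_j|}>\frac{N-2\sqrt N}{|x_j|}.
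\end{equation}
\end{theorem}

\begin{remarks}\normalfont\leavevmode
\begin{enumerate}
\item Applying \eqref{point} to the $m$ points with the smallest $Y_j$, we see
that the $m$-th smallest of the numbers $Y_j$ exceeds $m-2\sqrt m$. For
concentric charged spheres in place of points it would equal $m-1$, by Newton's
theorem.
\item The lower bound is the easier half and comes from minimal energy points on
a sphere. That such points overcharge the sphere by an amount of order $\sqrt N$
is familiar in the physics of charge inversion \cite{Sh}, \cite{PPK}. The upper
bound says that no other geometry gains more than a constant factor.
\item We do not know the best constant in front of $\sqrt N$.
\end{enumerate}
\end{remarks}

\subsection{Point charges in a plane}

\begin{theorem}\label{plane}
There is a constant $C$ such that $\Q(2,N)\le C$ for all $N$.
\end{theorem}

The proof is indirect and gives no value for $C$.

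\subsection{Several nuclei}

Let $R_1,\dots,R_K,x_1,\dots,x_N$ be distinct points of $\R^3$. For
$Z_1,\dots,Z_K>0$ put $Z=\sum_kZ_k$ and
\begin{equation*}
V_j=\sum_{i\ne j}\frac1{r_{ij}}-\sum_{k=1}^K\frac{Z_k}{|x_j-R_k|}.
\end{equation*}

\begin{theorem}\label{mol}
If $V_j\le0$ for all $j$, then
\begin{equation}\label{molbound}
N<Z+2\sqrt{KN}.
\end{equation}
Conversely, if the $Z_k$ are equal, then for any positions $R_k$ there is a
configuration with all $V_j<0$ and $N\ge Z+\frac14\sqrt{KN}$.
\end{theorem}

\begin{corollary}
Let $W:\R^3\to[0,\infty]$ be arbitrary and let $e_N$ be the infimum of
\begin{equation*}
\sum_{j=1}^N\Big(W(x_j)-\sum_k\frac{Z_k}{|x_j-R_k|}\Big)+\sum_{i<j}\frac1{r_{ij}}.
\end{equation*}
If $e_N$ is finite and attained, and $e_N\le e_{N-1}$, then \eqref{molbound}
holds.
\end{corollary}

Indeed, at a minimizer $e_N\ge e_{N-1}+V_j$ for each $j$. The corollary covers
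hard cores of any shape. The leading order behaviour of classical molecules with
hard cores was determined by Capet and Friesecke \cite{CF}.

\subsection{Quantum atoms with a repulsive core}

Let $\Omega\subset\R^3$ be open, $0\le W\in L^1_{\rm loc}(\Omega)$ and $Z>0$.
Consider
\begin{equation*}
H_N=\sum_{j=1}^N\Big(-\frac12\Delta_j+W(x_j)-\frac Z{|x_j|}\Big)
+\sum_{i<j}\frac1{r_{ij}},
\end{equation*}
defined by its quadratic form on $\Omega^N$ with Dirichlet conditions, either
for bosons or for fermions. Let $E_N=\inf\operatorname{spec}H_N$ and $E_0=0$.

\begin{theorem}\label{quantum}
Suppose that $E_N\le E_{N-1}$ and that $H_N$ has a normalized ground state
$\psi$. With $S=\sum_j\int|x_j|^{-1}|\psi|^2$,
\begin{equation}\label{qbound}
N-Z\le\max\big\{12\sqrt N,\ 10\,(NS)^{1/3}\big\}.
\end{equation}
For fermions with two spin states this implies $N-Z\le17N^{7/9}$.
\end{theorem}

\begin{remarks}\normalfont\leavevmode
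\begin{enumerate}
\item For fermions with $\Omega=\R^3$ and $W=0$ the bounds of \cite{FS},
\cite{SSS} and \cite{O} are of smaller order. The point of Theorem \ref{quantum}
is that its constants are explicit and do not depend on $\Omega$ and $W$. We do
not claim that the exponent $7/9$ is optimal.
\item If $\Omega\subset\{|x|>R\}$, then $S\le N/R$. So even bosonic atoms are
asymptotically neutral when $Z\to\infty$ and $RZ\to\infty$. Without a core they
are not \cite{BL}.
\end{enumerate}
\end{remarks}

\section{Auxiliary results}

We write $\M_{y,a}f$ for the mean of $f$ over the sphere with centre $y$ and
radius $a$. By Newton's theorem
$\M_{y,a}|\cdot-x|^{-1}=1/\max\{a,|x-y|\}$.

The first lemma is a relative of the monotonicity formula of Alt, Caffarelli and
Friedman \cite{ACF}, which bounds products of Green functions of disjoint
domains up to a constant, see e.g.\ \cite{AMTV}. To get the sharp constant we
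double the variables, a technique due to Ishii and Lions \cite{IL}. The
variations we use are those of Andrews and Clutterbuck \cite{AC}.

\begin{lemma}\label{two}
Let $D\subset\R^3$ be open and bounded, $0\in D$. Let $g$ be continuous on
$\R^3\setminus\{0\}$, harmonic in $D\setminus\{0\}$ and zero outside $D$. Let
$h$ be continuous on $\R^3$, harmonic outside $\overline D$ and zero on
$\overline D$. Assume that $0\le g(x)\le1/|x|$ and $0\le h\le1$. Then for
$x,y\ne0$
\begin{equation}\label{twopoint}
\sqrt{|x||y|}\;g(x)h(y)\le4\sinh^2\frac\rho4,
\end{equation}
where $\rho=\sqrt{s^2+\theta^2}$, $s=\log(|y|/|x|)$, and $\theta$ is the angle
between $x$ and $y$.
\end{lemma}

Equality occurs for the unit ball, with $g=(1/|x|-1)_+$, $h=(1-1/|y|)_+$,
$|x|<1$ and $y=x/|x|^2$.

\begin{proof}
Identify $x$ with the point $(\log|x|,x/|x|)$ of the cylinder
$\R\times\mathbb S^2$. Then $\rho$ is the geodesic distance. In this proof
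$\nabla$ and $\Delta$ refer to the cylinder. The functions $G=|x|^{1/2}g$ and
$H=|y|^{1/2}h$ satisfy $\Delta G=G/4$ and $\Delta H=H/4$ where they are positive.

Let $\ep>0$ and $b(\rho)=2\sinh(\rho/4)+\ep$, and suppose that
\begin{equation*}
\sup_{x,y}\frac{G(x)H(y)}{b(\rho)^2}>1 .
\end{equation*}
We have $G(x)H(y)\le e^{\rho/2}$, and $e^{\rho/2}/b(\rho)^2\to1$ as
$\rho\to\infty$. So $\rho$ is bounded along a maximizing sequence. Since
$x\in D$ and $y\notin D$, $|x|$ is bounded above and $|y|$ is bounded away from
zero. Hence the supremum is attained at a pair $(x,y)$ with $G(x)H(y)>0$, and in
particular $x\ne y$. With $\beta=2\log b$, this pair maximizes
$\log G+\log H-\beta(\rho)$. As $\beta$ is increasing and $\rho$ is
$1$-Lipschitz in each variable,
\begin{equation}\label{first}
|\nabla\log G(x)|\le\beta'(\rho),\qquad|\nabla\log H(y)|\le\beta'(\rho).
\end{equation}

After a rotation, a shortest geodesic from $x$ to $y$ lies in the flat cylinder
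over the equator. Let $e_1$ be its direction, $e_2$ the orthogonal direction in
the flat cylinder, and $e_3$ the northward direction. Move $x$ and $y$ along
geodesics with initial velocities $(-e_1,e_1)$, $(e_2,e_2)$ or $(e_3,e_3)$. At a
small time $\tau$ of either sign their distance is at most $\rho+2\tau$ in the
first case and equals $\rho$ in the second. In the third case it is at most
$\rho$, because the chord on $\mathbb S^2$ is multiplied by $\cos\tau$. Adding
the three second derivatives at $\tau=0$ gives
\begin{equation*}
\Delta\log G(x)+\Delta\log H(y)\le4\beta''(\rho).
\end{equation*}
By \eqref{first} the left side is at least $\frac12-2\beta'(\rho)^2$. Therefore
\begin{equation*}
\frac12\le4\beta''+2\beta'^2=\frac{8b''}b=\frac{b-\ep}{2b},
\end{equation*}
a contradiction. Letting $\ep\to0$ we obtain \eqref{twopoint}.
\end{proof}

We shall use this bound in two Euclidean forms.

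\begin{lemma}\label{euclid}
For $g$ and $h$ as in Lemma \ref{two},
\begin{gather}
h(y)\,\M_{y,t|y|}\,g\le\frac1{|y|}\,\frac{t^2}{4-3t^2},\qquad0<t<1,\label{mean}\\
h(y)g(x)\le\frac{4|x-y|^2}{3|x||y|^2}.\label{global}
\end{gather}
\end{lemma}

\begin{proof}
Convexity of $u\mapsto\cosh\sqrt u$ gives
$\cosh\frac\rho2\le\cosh\frac s2\cosh\frac\theta2$. Moreover
$\cosh\frac\theta2\le1/\cos\frac\theta2$ for $\theta<\pi$. Hence
\begin{equation*}
4\sinh^2\frac\rho4=2\cosh\frac\rho2-2
\le\frac{2\cosh\frac s2}{\cos\frac\theta2}-2
\le\frac{\cosh^2\frac s2}{\cos^2\frac\theta2}-1
=\frac{|x-y|^2}{4|x||y|\cos^2\frac\theta2}.
\end{equation*}
Let $|x-y|=t|y|$ with $t<1$. Then $\cos\theta\ge\sqrt{1-t^2}$, so that
$\cos\frac\theta2\ge c$, where $c=\frac12(\sqrt{1+t}+\sqrt{1-t})$. Thus
\begin{equation}\label{local}
h(y)g(x)\le\frac{t^2|y|^{1/2}}{4c^2|x|^{3/2}}.
\end{equation}
The mean of $|x|^{-3/2}$ over this sphere is
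$|y|^{-3/2}(2t)^{-1}\int_{1-t}^{1+t}r^{-1/2}dr=|y|^{-3/2}/c$. Since
$c^3\ge(1-t^2/2)^{3/2}\ge1-3t^2/4$, we get \eqref{mean}.

If $t^2<3/4$, then $c^2>3/4$ and $|x|>|y|/9$, and \eqref{global} follows from
\eqref{local}. If $|x-y|^2\ge\frac34|y|^2$, it follows from $h(y)g(x)\le1/|x|$.
\end{proof}

The next lemma distributes the excess charge among the electrons. The share
$h_j$ is the probability that Brownian motion started at $x_j$ never reaches the
region where the total potential is negative.

\begin{lemma}\label{weights}
Let $\zeta_k>0$ with $\sum_k\zeta_k<N$, and put
\begin{equation*}
U(x)=\sum_{j=1}^N\frac1{|x-x_j|},\qquad\Phi(x)=\sum_{k=1}^K\frac{\zeta_k}{|x-R_k|}.
\end{equation*}
There are $h_1,\dots,h_N\in[0,1]$ with $\sum_jh_j=N-\sum_k\zeta_k$ and the
following properties. If $a>0$ and all the numbers $t_k=a/|x_j-R_k|$ are less
than $1$, then
\begin{equation}\label{wmean}
h_j\,a\,\M_{x_j,a}(\Phi-U)\le\sum_k\frac{\zeta_kt_k^3}{4-3t_k^2}.
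\end{equation}
If $K=1$, $R_1=0$ and $h_j>0$, then for all $x\ne0$
\begin{equation}\label{wglobal}
U(x)\ge\Phi(x)\Big(1-\frac{4|x-x_j|^2}{3h_j|x_j|^2}\Big).
\end{equation}
\end{lemma}

\begin{proof}
Assume first that $1$ is a regular value of $U/\Phi$. The set $D=\{U<\Phi\}$ is
then bounded and open with smooth boundary. It contains the $R_k$, and its
closure contains no $x_j$. Let $g_k$ be the Dirichlet Green function of $D$ with
singularity $1/|x-R_k|$, extended by zero. By the maximum principle
$\Phi-U=\sum_k\zeta_kg_k$ in $D$. Hence
\begin{equation}\label{green}
\Phi-U\le\sum_k\zeta_kg_k\quad\text{in }\R^3 .
\end{equation}
Let $\sigma$ be the capacitary measure of $\overline D$. It is supported on
$\partial D$, and $h=1-\sigma*|x|^{-1}$ is as in Lemma \ref{two}. Put
$h_j=h(x_j)$. Since $U=\Phi$ on $\partial D$ and $h(R_k)=0$,
\begin{equation*}
0=\int(U-\Phi)\,d\sigma=\sum_j(1-h_j)-\sum_k\zeta_k .
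\end{equation*}
Now \eqref{wmean} and \eqref{wglobal} follow from \eqref{green} and Lemma
\ref{euclid}, applied to $g_k$ and $h$ with the origin moved to $R_k$.

In general Sard's theorem provides regular values $\lambda\to1$ of $U/\Phi$. We
apply the above to $\lambda\Phi$ and pass to a subsequence along which the $h_j$
converge.
\end{proof}

For the lower bounds we need an explicit form of an estimate due to Wagner
\cite{W}.

\begin{lemma}\label{sphere}
For every $n\ge1$ there are $n$ points on $\mathbb S^2$ with
$Y_j\le n-1-\frac14\sqrt{n-1}$ for all $j$.
\end{lemma}

\begin{proof}
Take points minimizing $\sum_{i<j}r_{ij}^{-1}$ on $\mathbb S^2$. Each of them
minimizes the potential of the others. So it suffices to show that the potential
$U$ of any $p\ge1$ points $x_i\in\mathbb S^2$ satisfies
$m:=\min_{\mathbb S^2}U\le p-\frac14\sqrt p$.

Let $\omega$ be the normalized surface measure and $F=U-m\,\omega*|x|^{-1}$.
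Then $F\ge0$ on $\mathbb S^2$, and by the minimum principle $F\ge0$ in $\R^3$.
Also $\int F\,d\omega=p-m$, so $m\le p$. For $x\in\mathbb S^2$ and $a\le2$,
\begin{equation}\label{cap}
\int\Big(\frac1{|x-y|}-\frac1a\Big)_+d\omega(y)
=\int_0^a\Big(\frac1r-\frac1a\Big)\frac r2\,dr=\frac a4 .
\end{equation}
With $a=2/\sqrt p$ we find for $x\in\mathbb S^2$
\begin{equation*}
F(x)\ge F(x)-\M_{x,a}F
\ge\sum_i\Big(\frac1{|x-x_i|}-\frac{\sqrt p}2\Big)_+-\frac{\sqrt p}2 .
\end{equation*}
Together with $F\ge0$ this gives $F(x)\ge\sum_i(|x-x_i|^{-1}-\sqrt p)_+$.
Integrating and using \eqref{cap} again, we get $p-m\ge\frac14\sqrt p$.
\end{proof}

\section{Proofs of the main results}

\subsection{Proof of Theorems \ref{space} and \ref{mol}}

\subsection*{A. The upper bounds}
Suppose that all $V_j\le0$ and that $Z\le N-2\sqrt{KN}$. Then $n=N/K>4$.
Increasing $Z_1$ lowers every $V_j$, so we may assume $Z=K(n-2\sqrt n)$. Define
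\begin{equation*}
\ell_k=\frac23+\frac{Z_k+\sqrt n}{3(n-\sqrt n)},\qquad
\zeta_k=Z_k+\frac32\sqrt n\,\ell_k=(3\ell_k-2)\Big(n-\frac{\sqrt n}2\Big).
\end{equation*}
Then $\sum_k\ell_k=K$ and $N-\sum_k\zeta_k=K\sqrt n/2$. (For one nucleus,
$\ell_1=1$.) For $\ell>0$ the inequality of arithmetic and geometric means gives
$3\ell-2\le\ell^3$ and $4\ell^3+6\ge3\cdot36^{1/3}\ell>\frac{39}4\ell$. Hence
\begin{equation}\label{zeta}
\zeta_k<(3\ell_k-2)(n-1)\le(n-4)\ell_k^3+9\ell_k-6<n\ell_k^3-\tfrac34\ell_k .
\end{equation}

By Lemma \ref{weights} there is a $j$ with $h_j\ge1/(2\sqrt n)$. Choose $a$ so
that the numbers $t_k=a/|x_j-R_k|$ satisfy $\sum_k\ell_kt_k=1/\sqrt n$. Then
$t_k\le1/(\ell_k\sqrt n)<3/4$. By Newton's theorem
\begin{equation*}
a\,\M_{x_j,a}(\Phi-U)\ge\sum_k\zeta_kt_k-1-\sum_{i\ne j}\frac a{r_{ij}}
=\frac12-aV_j\ge\frac12 .
\end{equation*}
Now \eqref{wmean} and \eqref{zeta} yield
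\begin{equation*}
\frac1{4\sqrt n}\le\sum_k\frac{\zeta_kt_k}{4t_k^{-2}-3}
\le\sum_k\frac{\zeta_kt_k}{4n\ell_k^2-3}
<\frac14\sum_k\ell_kt_k=\frac1{4\sqrt n}.
\end{equation*}
This contradiction proves \eqref{molbound}. Taking $K=1$, $R_1=0$ and
$Z=\max_jY_j$ gives \eqref{point} and the upper bound in \eqref{main}.

\subsection*{B. The lower bounds}
The lower bound in \eqref{main} is Lemma \ref{sphere}. If all $Z_k=z$, let $n$
be the least positive integer with $n-\frac14\sqrt n\ge z$. The configuration of
Lemma \ref{sphere} then has all $Y_j<z$. Place a copy of it, scaled by $\delta$,
around each nucleus. Then $V_j\le-c/\delta+O(1)$ as $\delta\to0$, with $c>0$. So
all $V_j<0$ for small $\delta$, while $N=Kn\ge Z+\frac14\sqrt{KN}$. \qed

\subsection{Proof of Theorem \ref{plane}}

As in \cite{LSST} we pass to a continuum limit and use a maximum principle.
Here, however, the limit is taken on a length scale selected by the
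configuration, and the potential is not normalized by $N$.

\subsection*{A. Choice of the scale}
Write $z=(z',t)\in\R^2\times\R$ and $B_r=\{|z|<r\}$. Consider $N\ge2$ points
$x_j$ in the plane $t=0$, put $Z=\max_jY_j>0$, and assume that $Q=N-Z>0$. Let
$y_j=x_j/|x_j|^2$, $q_j=|y_j|$ and
\begin{equation*}
f(z)=\sum_j\frac{q_j}{|z-y_j|}-Z .
\end{equation*}
Then $f(0)=Q$. Since $q_i/|y_i-y_j|=|x_j|/r_{ij}$ and $Y_j\le Z$,
\begin{equation}\label{atcharge}
\M_{y_j,a}f\le q_j/a\qquad\text{for all }a>0 .
\end{equation}
Let $P(r)$ be the average of $f_+$ over the ball $B_r$. With $\ep=10^{-9}$ put
\begin{equation*}
\Theta(r)=\sum_j\min\Big\{\frac{q_j}r,\frac{r^2}{q_j^2}\Big\},\qquad
A(r)=\max\Big\{\frac Q2,\ \ep\Theta(r)\Big\}.
\end{equation*}
These functions are continuous. We have $P\to Q$ and $\Theta\to0$ as $r\to0$,
and $P\to0$ as $r\to\infty$. So there is a largest $r$ with $P(r)=A(r)$. After a
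dilation of the configuration it equals $1$. Put $\phi=f/A(1)$ and
$\alpha=\ep\Theta(1)/A(1)\le1$. Since $\Theta(r)\le r^2\Theta(1)$ for $r\ge1$,
the averages $p(r)$ of $\phi_+$ over $B_r$ satisfy
\begin{equation}\label{growth}
p(1)=1,\qquad p(r)\le\max\{1,\alpha r^2\}\quad\text{for }r\ge1 .
\end{equation}
The measure $\nu=-\Delta\phi/4\pi$ satisfies
$\nu(B_r)\le r\Theta(r)/A(1)\le r^3/\ep$ for $r\ge1$.

That the points lie in a plane is used only in the following estimate. The
function $\phi$ is even in $t$, and for $z\in B_2$ with $t>0$
\begin{equation}\label{vertical}
-\partial_t\phi(z)=\frac1{A(1)}\sum_j\frac{q_jt}{|z-y_j|^3}
\ge\frac t{A(1)}\sum_j\frac{q_j}{(2+q_j)^3}\ge\frac{\alpha t}{27\ep}.
\end{equation}

\subsection*{B. The limit}
Suppose that there is a sequence of configurations with $Q_n\to\infty$. Then
$A_n(1)\to\infty$, and we may assume $\alpha_n\to\alpha$. In $B_r$, $r>1$, the
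function $\phi_n$ is the Newtonian potential of $\nu_n|_{B_r}$ plus a harmonic
function. The potentials are non-negative and precompact in $L^1(B_r)$. By
\eqref{growth} the harmonic parts are locally uniformly bounded above. No
subsequence of them tends to $-\infty$ locally uniformly, because $p_n(1)=1$. By
Harnack's inequality a subsequence of $\phi_n$ therefore converges in
$L^1_{\rm loc}(\R^3)$ to a superharmonic function.

From now on $\phi$ denotes this limit and $\nu=-\Delta\phi/4\pi$. Both
\eqref{growth} and \eqref{vertical} pass to the limit. If $y$ is a limit of
points $y_j$, then by \eqref{atcharge} the averages of $\phi$ over balls centred
at $y$ are non-positive, so $\phi(y)\le0$. In particular $\phi\le0$ on
$\operatorname{supp}\nu$.

We use the domination principle \cite[Chapter 5]{AG}: if a finite-valued Green
potential is bounded on the support of its measure by a non-negative
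superharmonic function, then it is bounded by that function everywhere. In any
ball, $\phi$ is its Poisson integral $I[\phi]$ plus the Green potential of
$\nu$. On $\operatorname{supp}\nu$ this potential is at most $I[\phi_-]$, where
$\phi_-=\max\{-\phi,0\}$. Hence $\phi\le I[\phi_+]$ throughout the ball. Thus
$\phi_+$ satisfies the sub-mean value inequality at every point, and
$\Delta\phi_+\ge0$ in the sense of distributions.

\medskip\noindent
{\bf Case a:} $\alpha<1$. The averages $p(r)$ are non-decreasing, so by
\eqref{growth} $p(r)=p(1)=1$ for some $r>1$. Then $\phi_+$ agrees almost
everywhere in $B_r$ with a non-negative harmonic function of mean $1$. It follows
that $\phi>0$ in $B_r$. On the other hand $P_n(1)=A_n(1)=Q_n/2<f_n(0)$ for large
$n$. So $f_n$ is not harmonic in $B_1$, and $B_1$ contains one of the points
$y_j$. Therefore $\phi\le0$ at some point of $\overline{B_1}$, a contradiction.

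\medskip\noindent
{\bf Case b:} $\alpha=1$. Averaging over balls of radius $2$ gives
$\phi\le8p(4)\le128$ in $B_2$. By \eqref{vertical}, $\phi\le128-t^2/(54\ep)$
there. So in $B_1$ the function $\phi_+$ vanishes outside the slab
$|t|\le\tau=(6912\,\ep)^{1/2}$. This slab occupies at most the fraction $3\tau/2$
of $B_1$. Hence $p(1)\le192\tau<1$, which contradicts \eqref{growth}. \qed

\subsection{Proof of Theorem \ref{quantum}}

We may assume $Q=N-Z>12\sqrt N$. For $X=(x_1,\dots,x_N)\in\R^{3N}$ let
\begin{equation*}
d_j(X)=\min\Big\{\operatorname{dist}\big(X,\{Y_j\le Z+Q/4\}\big),\ \frac{|x_j|}6\Big\}.
\end{equation*}
This function is $1$-Lipschitz and symmetric in the variables other than $x_j$.
Where it is positive we have $V_j=(Y_j-Z)/|x_j|\ge Q/(4|x_j|)$.

\subsection*{A. A stable form of the classical inequality}
We claim that for distinct non-zero points
\begin{equation}\label{stable}
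\sum_j\frac{d_j(X)^2}{|x_j|^2}\ge\frac{Q^2}{320N}.
\end{equation}
Apply Lemma \ref{weights} with $K=1$, $R_1=0$ and $\zeta=N-Q/4$. Then
$\sum_jh_j=Q/4$, and the $h_j\ge Q/(8N)$ contribute at least $Q/8$ to this sum.
Fix such a $j$ and put $a=(Qh_j/(40N))^{1/2}$, so that $Q/(18N)\le a\le1/6$. To
prove \eqref{stable} it suffices to show that $d_j(X)\ge a|x_j|$. By scaling we
may take $|x_j|=1$.

Let $|X'-X|\le a$ and $y=x_j'$. For the probability measure
$dm=3a^3s^{-4}ds$ on $(a,\infty)$ put
\begin{equation*}
\kappa(r)=\int\frac{dm(s)}{\max\{r,s\}}=
\begin{cases}3/(4a),&r\le a,\\ 1/r-a^3/(4r^4),&r\ge a.\end{cases}
\end{equation*}
For $\xi\ge0$ we have $1/(r+\xi)\ge\kappa(r)-\xi^2/a^3$. For $r\ge a$ this
follows from $1/(r+\xi)\ge1/r-\xi/r^2$, and for $r<a$ from the case $r=a$. We use
it with $r=|y-x_i|$ and $\xi=|x_i'-x_i|$. Summing over $i\ne j$, and adding and
subtracting the term $\kappa(|y-x_j|)=3/(4a)$, we get
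\begin{equation}\label{smear}
\sum_{i\ne j}\frac1{|y-x_i'|}\ge\int\M_{y,s}U\,dm(s)-\frac7{4a}.
\end{equation}
Next,
\begin{equation*}
\M_{y,s}U\ge\frac\zeta{|y|}\Big(1-\frac{4(s+a)^2}{3h_j}\Big).
\end{equation*}
This is trivial if the bracket is negative. Otherwise $s<1-a\le|y|$, and it
follows from \eqref{wglobal}. Since $\int(s+a)^2dm=7a^2$ and $|y|\le7/6$,
\eqref{smear} gives
\begin{equation*}
Y_j(X')\ge\zeta-\frac{28Na^2}{3h_j}-\frac{49}{24a}
\ge N-\frac Q4-\frac{7Q}{30}-\frac{147N}{4Q}>Z+\frac Q4 .
\end{equation*}
In the last step we used $N<Q^2/144$ and $\frac7{30}+\frac{49}{192}<\frac12$.
Thus $d_j(X)\ge a$, and \eqref{stable} is proved.

\subsection*{B. Localization}
As in \cite{Si}, \cite{L} and \cite{LSST}, we test the eigenvalue equation with
a weight that singles out one particle. Let $f$ be real, bounded, Lipschitz, and
symmetric in the variables other than $x_j$. In the sense of quadratic forms,
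\begin{equation*}
\frac12\int|\nabla f|^2|\psi|^2=\langle f\psi,(H_N-E_N)f\psi\rangle
\ge\int V_jf^2|\psi|^2 .
\end{equation*}
Here we dropped $-\frac12\Delta_j+W(x_j)\ge0$ and bounded the Hamiltonian of the
other particles from below by $E_{N-1}\ge E_N$.

Take $f=d_j\,\eta(|x_j|)$ with $\eta(r)=(\delta+r+\delta r^2)^{-1/2}$ and
$\delta>0$. Since $r|\eta'|\le\eta$ and $d_j\le|x_j|/6$, we have
$|\nabla f|\le\frac76|x_j|^{-1/2}$. Let $\delta\to0$ by monotone convergence and
sum over $j$. By \eqref{stable},
\begin{equation*}
\frac{49}{72}\,S\ge\frac Q4\int\sum_j\frac{d_j^2}{|x_j|^2}\,|\psi|^2
\ge\frac{Q^3}{1280N}.
\end{equation*}
Hence $Q^3\le872NS$, which proves \eqref{qbound}.

Finally consider fermions with two spin states, and let
$T=\frac12\|\nabla\psi\|^2$. The same argument with $f=1$, now keeping
$-\frac12\Delta_j$ and using $V_j\ge-Z/|x_j|$, gives $T\le ZS$. Filling the
lowest $N$ hydrogen levels for the charge $2Z$ gives
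$T-2ZS\ge-4Z^2(3N/2)^{1/3}$. Thus $S\le4Z(3N/2)^{1/3}<4.6\,N^{4/3}$, and
\eqref{qbound} yields $N-Z\le17N^{7/9}$. \qed

\end{document}
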